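\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newenvironment{Proof}[1][]{\medbreak\noindent{\bf Proof#1.} }{~$\bullet$\bigbreak}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\Var}{Var}
\title{Sharp continuity of the dimension of the harmonic measure of non-homogeneous Cantor sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the Hausdorff and packing dimensions of the harmonic measure of the planar $4$-corner Cantor set with ratios $(a_n)$. We assume only that the set has positive capacity, so the ratios may accumulate at $0$ and at $1/2$. Both dimensions are Lipschitz functions of the sequence $\log\frac{a_n}{1-2a_n}$, with an absolute constant. As functions of the sequence $\log a_n$ they are uniformly continuous with modulus $1/\log(1/\delta)$, and this modulus is optimal.
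\end{abstract}

\section{Introduction}

This paper determines how much the dimension of the harmonic measure of a $4$-corner Cantor set can change when the ratios of its construction are perturbed. We treat every such set that carries a harmonic measure.

\begin{Definition}
For a probability measure $\mu$, we denote by $\dim\mu$ the infimum of the Hausdorff dimensions of Borel sets of full measure, and by $\Dim\mu$ the infimum of their packing dimensions.
\end{Definition}

Let $a=(a_n)_{n\ge1}$ with $0<a_n<1/2$. Start from $[0,1]^2$, and at step $n$ keep in each square the four corner squares whose side is $a_n$ times as long. The limit set $\K$ has positive logarithmic capacity exactly when
$$\sum_n4^{-n}\log(1/a_n)<\infty .$$
We then call $a$ \emph{admissible}, and denote by $\omega$ the harmonic measure of the complement of $\K$ at infinity. Primes indicate the objects attached to a second sequence $a'$.

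For constant sequences, Carleson \cite{Ca} proved that $\dim\omega<1$, and Makarov and Volberg \cite{MV} that $\dim\omega<\dim\K$. The second inequality was extended to non-homogeneous sets in \cite{Ba1} and \cite{BZ}. For sequences in a fixed interval $[\underline A,\overline A]\subset(0,1/2)$, Batakis proved that $\dim\omega$ is continuous in the supremum norm, first at constant sequences \cite{Ba2} and then uniformly \cite{Ba3}. The latter paper also announces a Lipschitz estimate in this range, without proof.

The most general continuity theorem that we know is due to Batakis and Havard \cite{BH}. It covers $\dim\omega$ and $\Dim\omega$ for non-autonomous conformal systems with an annulus condition and derivatives bounded below. It gives no modulus of continuity, and for $4$-corner sets it again confines the ratios to a compact subinterval of $(0,1/2)$. These continuity proofs use annuli of definite modulus around the squares, and such annuli disappear as $a_n\to1/2$.

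We remove both restrictions on the ratios and find the modulus. Put $\tau(s)=\log\frac{s}{1-2s}$.

\begin{Theorem}\label{main}
There are absolute constants $C,c>0$ with the following properties. Let $a,a'$ be any admissible sequences, and let
$$\Theta=\max\bigl(|\dim\omega-\dim\omega'|,\ |\Dim\omega-\Dim\omega'|\bigr).$$
\begin{enumerate}
\item[(i)] $\Theta\le C\limsup_n|\tau(a_n)-\tau(a_n')|$.
\item[(ii)] If $\limsup_n|\log(a_n/a_n')|\le\delta\le1/2$, then $\Theta\le C/\log(1/\delta)$.
\item[(iii)] If all $a_n,a_n'\ge\underline A$, where $0<\underline A\le1/4$, then
$$\Theta\le C(\underline A)\limsup_n|a_n-a_n'|^{\kappa},\qquad \kappa=c/\log(1/\underline A).$$
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{sharp}
There is $c>0$ such that, for every small $\delta$, there are sequences $a,a'$ of period $2$ with $\sup_n|\log(a_n/a_n')|\le\delta$ and $|\dim\omega-\dim\omega'|\ge c/\log(1/\delta)$.
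\end{Theorem}

\begin{Remark}\rm
Part (i) contains the Lipschitz estimate announced in \cite{Ba3}. Part (iii) shows that the main theorem of \cite{Ba3} needs no bound $\overline A$. In section \ref{last} we show that the bound $\underline A$ cannot be dropped from that theorem, and that the Lipschitz property cannot be improved to differentiability. Our proofs use the product structure of $\K$, so they do not cover the nonlinear systems of \cite{BH}. We do not know the best exponent in (iii).
\end{Remark}

The main step is to show that all squares of one generation have essentially the same conditional entropy, with an error independent of the depth. The idea of contracting the oscillation of conditional entropies comes from \cite{Ba3}. We carry it out without annuli, by subtracting a common minorant in the manner of Doeblin. Part (ii) then follows from a coupling argument, and parts (i) and (iii) from Schiffer's interior variation and the Cauchy--Schwarz inequality.

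\section{Notations and preliminary results}

The letters $C,c$, and the constants implicit in $O(\cdot)$ and $\asymp$, are absolute. Put $\ell_n=a_1\cdots a_n$ and $L_n=\log(1/\ell_n)\ge n\log2$, and let $\sigma$ be the shift on sequences.

Let $\F_n$ be the family of closed squares of generation $n$, and $Q_n(x)$ the one containing $x$. We write $\widehat Q$ for the father of $Q$, $\K_Q=\K\cap Q$, and $\lambda Q$ for the open concentric square with $\lambda$ times the side. A point lies in at most nine squares $3Q$, $Q\in\F_n$, and $3Q$ meets at most nine squares of $\F_n$.

We have $\K=E\times E$ for a linear Cantor set $E$. A gap of $E$ created at step $j$ has length $d_j=(1-2a_j)\ell_{j-1}$. It determines a vertical and a horizontal strip free of $\K$, called \emph{channels} of generation $j$. A square \emph{borders} a channel if one of its sides lies on the boundary of the channel.

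Let $G$ be the Green function with pole at infinity, so that $\Delta G=2\pi\omega$. Let $G_Q$ and $\nu_Q$ be the Green function and the equilibrium measure of $\K_Q$. We use \cite{Ra} for basic potential theory.

\subsection{Dimension of measures}

We use the standard fact \cite[Chapter 10]{Fa} that $\dim\mu$ and $\Dim\mu$ are the essential suprema of the lower and upper limits of $\log\mu(B(x,r))/\log r$ as $r\to0$. The entropy of generation $n$ is
$$H_n=H_n(a)=-\sum_{Q\in\F_n}\omega(Q)\log\omega(Q).$$
It satisfies $0\le H_{n+1}-H_n\le\log4$.

\subsection{Estimating the harmonic measure}

Put
$$e_m=\sum_{j>m}4^{-j}\log(1/a_j),\qquad \rho_m=4^me_m\ge\tfrac13\log2 .$$
Then $4\rho_m=\rho_{m+1}+\log(1/a_{m+1})$. Hence
\begin{equation}\label{rho}
\rho_{m+k}+\log(\ell_m/\ell_{m+k})\le4^k\rho_m,\qquad \sum_{m\le n}\rho_m\le C(L_n+\rho_n).
\end{equation}
We have the classical estimate
\begin{equation}\label{cap}
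\log(10\ell_m/\capa\K_Q)\asymp\rho_m,\qquad Q\in\F_m .
\end{equation}
To check it, take $m=0$. The kernel $\log(10/|x-y|)$ is at least $\sum\log(1/a_j)$, summed over the $j$ with $Q_j(x)=Q_j(y)$. So every probability measure has energy at least $e_0$. The uniform measure gives mass at most $9\cdot4^{-j}$ to discs of radius $\ell_j$ centred on $\K$, so its energy is at most $\log10+36e_0$.

The next lemma is a case of the quantitative Wiener criterion of Maz'ya.

\begin{Lemma}\label{escape}
There is an absolute $\alpha>0$ such that, if $Q\in\F_m$, $z\in3Q$ and $j<m$, then Brownian motion from $z$ reaches distance $\ell_j/10$ from $z$ before hitting $\K$ with probability at most $C(e_m/e_j)^\alpha$.
\end{Lemma}

\begin{Proof}
Let $B$ be a square of side $s$ containing some $P\in\F_p$. The function $G_P$ is at most $\log(\sqrt2s/\capa\K_P)$ on $B$, and at least $\log(2s/\capa\K_P)$ on $\partial(5B)$. So, from any point of $B$,
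\begin{equation}\label{step}
\mathbb P(\text{leave $5B$ before hitting }\K)\le1-\frac{c}{\rho_p+\log(s/\ell_p)} .
\end{equation}
Define $\phi(t)=\rho_p+\log(t/\ell_p)$ for $\ell_p\le t<\ell_{p-1}$. Apply (\ref{step}) successively to $B=5^i(3Q)$, $i\ge1$, taking for $P$ an ancestor of $Q$. The $i$-th step contributes a factor at most $e^{-c/\phi(t)}$, for every $t\in[5^{i-1}\ell_m,5^i\ell_m]$. Since $\phi\ge c$, the probability in the lemma is at most $C\exp(-c\int_{\ell_m}^{\ell_j}dt/(t\phi(t)))$. Finally,
$$\int_{\ell_p}^{\ell_{p-1}}\frac{dt}{t\phi(t)}=\log\frac{4\rho_{p-1}}{\rho_p}=\log\frac{e_{p-1}}{e_p}.$$
\end{Proof}

Since $e_m\to0$, all points of $\K$, and of each $\K_Q$, are regular for the Dirichlet problem.

For an open rectangle $V$, let $\U(V)$ be the set of continuous functions $u\ge0$ on $\overline V$ that vanish on $\K$ and are harmonic in $V\setminus\K$. They are subharmonic in $V$, and we write $\mu_u=\Delta u/2\pi$.

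\begin{Lemma}\label{mass}
Let $Q\in\F_m$.
\begin{enumerate}
\item[(a)] Let $Q\subset V$ and $u\in\U(V)$, and let $h\ge u$ be the harmonic function in $V$ with the same boundary values. Then
$$\min_Qh\le C\bigl(\rho_m+\log(\diam V/\ell_m)\bigr)\mu_u(V).$$
\item[(b)] If $u\in\U(3Q)$, then $c\rho_m\,\mu_u(Q)\le\sup_{2Q}u\le\sup_{\frac52Q}u\le C\rho_m\,\mu_u(3Q)$.
\end{enumerate}
\end{Lemma}

\begin{Proof}
Let $g_V$ be the Green kernel of $V$. Integrating the Riesz decomposition of $u$ against $\nu_Q$ gives
$$\int h\,d\nu_Q=\iint g_V\,d\nu_Q\,d\mu_u .$$
Since $g_V(x,y)\le\log(\diam V/|x-y|)$, (a) follows from (\ref{cap}). Taking $V=3Q$ and using Harnack's inequality gives the upper bound in (b). For the lower bound take $V=2Q$, and use $g_V(x,y)\ge c\log(10\ell_m/|x-y|)$ for $x,y\in Q$.
\end{Proof}

We next show, by hole filling, that little mass lies along a thin channel.

\begin{Lemma}\label{thin}
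There is an absolute $\theta\in[1/2,1)$ with the following property. Let $Q\in\F_m$ border a channel of width $d\le\ell_{m+k}$, and let $u\in\U(3Q)$. Then
$$\sum_T\mu_u(3T)\le C\theta^k\mu_u(3Q),$$
where $T$ runs over the squares of $\F_{m+k}$ in $Q$ that border this channel.
\end{Lemma}

\begin{Proof}
Write $\mu=\mu_u$, and let the channel be $\{|x|<d/2\}$. Put $\Sigma_i=\{|x|\le d/2+\ell_i\}$. We claim that for each $\epsilon>0$ there are $q$ and $C_\epsilon$ such that
\begin{equation}\label{hole}
\mu(P)\le C_\epsilon\,\mu(9P\setminus\Sigma_{i+q})+\epsilon\,\mu(9P)
\end{equation}
whenever $P\in\F_i$ borders the channel, $9P\subset3Q$ and $d\le\ell_{i+q}$.

Normalize so that $P=[d/2,d/2+1]\times[-1/2,1/2]$, and put $t=2^{1-q}\le1/8$. The rectangles $V_\pm=\{t<\pm x<3,\ |y|<3\}$ lie in $9P\setminus\Sigma_{i+q}$. Each contains a square of $\F_{i+1}$ at distance at least $1/4$ from its boundary, namely a child of $P$ or of its mirror image. Lemma \ref{mass}(a), (\ref{rho}) and Harnack's inequality give
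$$u\le C_t\,\rho_i\,\mu(9P\setminus\Sigma_{i+q})\quad\text{on }\{2t\le|x|\le2,\ |y|\le2\}.$$
At a point of $2P$, bound $u$ by its mean over the disc of radius $1/4$. The strip $\{|x|<2t\}$ covers a proportion $O(t)$ of this disc, and there $u\le C\rho_i\mu(3P)$. The lower bound of Lemma \ref{mass}(b) now gives (\ref{hole}), if $t$ is small.

For $m<i\le m+k$, let $R_i\subset3Q$ be the set of points of $\Sigma_i$ whose ordinate is within $\ell_i$ of the vertical projection of $2Q$. Suppose that $i'=i+3+q\le m+k$. Sum (\ref{hole}) over the squares $P\in\F_{i+3}$ that meet $R_{i'}$. The squares $9P$ lie in $R_i$ and have bounded overlap. For a suitable absolute $\epsilon$ we get
$$\mu(R_{i'})\le C\bigl(\mu(R_i)-\mu(R_{i'})\bigr)+\tfrac12\mu(R_i).$$
Thus $\mu(R_i)$ decays geometrically. For $k\ge2$, the squares $3T$ of the statement lie in $R_{m+k-1}$, and the lemma follows.
\end{Proof}

Call a square $T\in\F_{m+k}$ in $Q$ \emph{inner} if $3T$ meets no other square of $\F_m$. If $T$ is not inner, then $T$ and $Q$ border a common channel of width less than $\ell_{m+k}$. Hence, for an absolute $C_0$,
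\begin{equation}\label{inner}
\begin{aligned}
\sum_{T\text{ not inner}}\mu_u(3T)&\le C_0\theta^k\mu_u(3Q),\\
\sum_{T\subset Q}\mu_u(3T)&\le9\mu_u(Q)+C_0\theta^k\mu_u(3Q).
\end{aligned}
\end{equation}

\subsection{Perturbations of the entropy}

Let $Q\in\F_m$ lie in $P\in\F_j$. Lemma \ref{mass}(b), applied to $G$ on both squares, gives
\begin{equation}\label{anc}
\omega(Q)\le C\,4^{j-m}\,(e_j/e_m)\,\omega(3P).
\end{equation}
By Jensen's inequality, $-\sum_P\omega(P)\log\omega(3P)\ge H_j-\log9$. Therefore
\begin{equation}\label{flat}
0\le H_j+(m-j)\log4-H_m\le\log(e_j/e_m)+C .
\end{equation}

The following lemma says that, up to a bounded error, $H_m$ depends on the later ratios only through the order of magnitude of $\rho_m$.

\begin{Lemma}\label{compare}
There is an absolute $c_0>0$ such that, if $a,a'$ are admissible and $|\log(a_j/a_j')|\le c_0\ell_m$ for all $j\le m$, then
$$|H_m-H_m'|\le C\bigl(1+|\log(\rho_m/\rho_m')|\bigr).$$
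\end{Lemma}

\begin{Proof}
For $j\le m$ we have $|\ell_j-\ell_j'|\le Cc_0\ell_m\,j\ell_j$. So, if $c_0$ is small, squares of generation at most $m$ with the same code are at Hausdorff distance at most $\min(\ell_m,\ell_m')/10$. Moreover $1/2\le\ell_j'/\ell_j\le2$ and $\log a_j\asymp\log a_j'$ for $j\le m$. We use only these symmetric facts, so it suffices to bound $H_m'-H_m$ from above.

Start one Brownian motion from the uniform distribution on a large circle. Its first hits $\xi\in\K$ and $\xi'\in\K'$ have laws $\omega$ and $\omega'$. Let $w,w'$ be their codes of length $m$, and $w|j$ the first $j$ letters of $w$. Write $v\sim v'$ if the codes $v,v'$ of length $j$ are equal or are neighbours, possibly diagonal, in the $2^j\times2^j$ array of squares. Squares of $\F_j$ whose codes are not so related are at distance at least $\ell_{j-1}/2$.

For $i\ge1$, let $j_i$ be the least $j\ge0$ with $e_j\le2^ie_m$. Let $\iota$ be the least $i$ with $w|j_i\sim w'|j_i$. Suppose that $\iota>i$, and put $j=j_i\ge1$. Let $z$ be the first point of the path in a square of $\F_m\cup\F_m'$. One of $\xi,\xi'$ is at distance at least $\ell_{j-1}/5$ from $z$. Also $e_{j-1}>2^ie_m$, and $e_{j-1}'\ge c(e_{j-1}-e_m)\ge c2^ie_m$. Lemma \ref{escape}, applied to both sets, gives
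$$\mathbb P(\iota>i)\le C\bigl(2^{-i}\max(1,e_m'/e_m)\bigr)^\alpha .$$
Hence $\E\iota\le C(1+\log^+(\rho_m'/\rho_m))$.

Let $Q_v$ be the square of $\K$ with code $v$. For codes $v$ of length $m$, define
$$q(v)=\sum_{i\ge1}2^{-i}4^{j_i-m}\sum_{v'\sim v|j_i}\omega(3Q_{v'}).$$
Then $\sum_vq(v)\le81$. By (\ref{anc}) with $j=j_\iota$, we have $\omega(Q_w)\le C4^\iota q(w')$. Jensen's inequality gives
$$H_m'\le\E[-\log q(w')]+\log81\le H_m+C+\log4\cdot\E\iota .$$
\end{Proof}

\section{Proof of the main result}

\subsection{Conditional entropies}

Fix $a$ and $n$, and let $0\le m\le n$. A \emph{pair of type $m$} is a pair $(Q,u)$ of the following kind. The square $Q$ belongs to the construction of some admissible set, the ratios used inside $Q$ are $a_{m+1},a_{m+2},\dots$, and $u\in\U(3Q)$ has $\mu_u(3Q)<\infty$. The earlier ratios are arbitrary, and $Q$ may be the initial square. We rescale and number the generations so that $Q\in\F_m$ has side $\ell_m$.

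For a measure $\mu$ of total mass $\|\mu\|$ on $\K_Q$, put
$$S(\mu)=\sum_{T\in\F_n}\mu(T)\log\frac{\|\mu\|}{\mu(T)} .$$
This functional is homogeneous of degree one. The usual bounds for the entropy of a mixture read
\begin{equation}\label{mix}
0\le S\Bigl(\sum_{i=1}^J\mu_i\Bigr)-\sum_{i=1}^JS(\mu_i)\le\log J\sum_{i=1}^J\|\mu_i\| .
\end{equation}

\begin{Proposition}\label{key}
There is a number $\Psi_m$ such that every pair of type $m$ satisfies
$$\bigl|S(\mu_u|_Q)-\Psi_m\,\mu_u(Q)\bigr|\le C\mu_u(3Q).$$
\end{Proposition}

Call a pair \emph{doubling} if $0<\mu_u(3Q)\le200\mu_u(Q)$. Fix $k_0$ with $C_0\theta^{k_0}\le1/400$. The proposition rests on the fact that all doubling pairs have a part in common.

\begin{Lemma}\label{common}
There are absolute constants $k\ge k_0$ and $c_1\in(0,1)$, and numbers $s_m$ for $m\le n-k$, with the following property. For every doubling pair $(Q,u)$ of type $m$ there are functions $w_T\in\U(3T)$, indexed by the squares $T\in\F_{m+k}$ in $Q$, such that
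$$u-c_1\mu_u(Q)w_T\in\U(3T),\qquad\sum_T\mu_{w_T}(T)=1,\qquad\sum_TS(\mu_{w_T}|_T)=s_m .$$
\end{Lemma}

\begin{Proof}[ of Lemma \ref{common}]
Write $\mu=\mu_u$. For each $i\ge m+k_0$ there is a square $P\in\F_i$ in $Q$ with
$$3P\cap\K\subset Q,\qquad\mu(3P)\le36\mu(P),\qquad\mu(P)\ge4^{m-i-1}\mu(Q).$$
Indeed, by (\ref{inner}) the inner squares carry at least $\mu(Q)/2$. The sum of $\mu(3P)$ over them is at most $9\mu(Q)$, so those that violate the second condition carry at most $\mu(Q)/4$.

We shall choose absolute constants $\rho^*$ and $k_1$, in this order, and put $k=k_0+k_1+5$. We use one such $P$ with $i\le m+k_0+k_1$, and normalize $\mu(P)=1$. Then $\mu(Q)\le C$.

We shall find rectangles $D'\subset D$ and a function $w\in\U(D)$ such that
\begin{equation}\label{model}
u\ge cw\text{ in }D,\qquad\mu_w(D')\ge c,\qquad\dist(D',\partial D)\ge4\ell_{m+k}.
\end{equation}
The set $\K\cap D$ will lie in one subsquare of $Q$. The configuration formed by this subsquare, $D$, $D'$ and $w$ will be the same for all doubling pairs, up to isometry. This proves the lemma: take $w_T=w/Z$ if $T$ meets $D'$ and $w_T=0$ otherwise, where $Z\ge c$ is the normalizing constant. The two cases below depend only on the type.

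\medskip\noindent{\em Case 1: $\rho_i\ge\rho^*$ for some $i\in[m+k_0,m+k_0+k_1]$.}
Take the first such $i$. Let $h$ be harmonic in $\frac52P$ with the boundary values of $u$. By Lemma \ref{mass}(b) and Harnack's inequality, $h\le C\rho_i$ in $\frac52P$ and $h\ge c\rho_i$ in $2P$.

For each $P'\in\F_i$ that meets $3P$, put
$$p_{P'}(z)=\int\log\frac{10\ell_i}{|z-y|}\,d\nu_{P'}(y).$$
This function is nonnegative on $\frac52P$, and at least $c\rho_i$ on $\K_{P'}$. The maximum principle gives $h-u\le C\sum p_{P'}$ in $\frac52P$.

Let $x_0$ be the corner of $P$ nearest to the centre of $\widehat P$. Let $D$ be the open square of side $\ell_i$ centred at $x_0$. It lies in $2P\cap\widehat P$, at distance at least $\ell_i/2$ from $\partial\widehat P$. So the squares $P'$ outside $\widehat P$ contribute $O(1)$ on $D$, and on $\overline D$ we have
$$u\ge\psi:=c\rho_i-C-C\sum_{P'\subset\widehat P}p_{P'} .$$
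Up to isometry, $\psi$ does not depend on the pair. Let $w\in\U(D)$ have boundary values $\psi^+$ on $\partial D$. Then $\psi\le w\le u$.

The mean of each $p_{P'}$ over $\frac14D$ is at most $C$. So $\sup_{\frac14D}w\ge c\rho_i$, if $\rho^*$ is large enough. The square of generation $i+3$ in $P$ with corner $x_0$ lies in $\frac14D$. Apply Lemma \ref{mass}(a) to it with $V=D'=\frac12D$. By (\ref{rho}) and Harnack's inequality, $\mu_w(D')\ge c$. This proves (\ref{model}).

\medskip\noindent{\em Case 2: $\rho_i<\rho^*$ throughout that interval.}
Take $i=m+k_0$ and $j=i+k_1$. By Lemma \ref{mass}(b), $u\le C\rho^*$ on $\frac52P$ and $\sup_{2P}u\ge c$.

Suppose that $z\in3T$ for some $T\in\F_j$. By (\ref{step}), there is a point within $9\ell_j$ of $z$, in the maximum norm, where $u$ is at least $u(z)/(1-c/\rho^*)$. Start from a point of $2P$ where $u\ge c$, and repeat this step. While we remain in $\frac52P$, the number of steps is bounded in terms of $\rho^*$. So, if $k_1$ is large, we stop at a point $z\in\frac94P$ that lies in no $3T$ and has $u(z)\ge c$. Fix such a $k_1\ge4$. By (\ref{rho}), $\ell_i/\ell_{j+2}\le C$ and $\rho_{j+2}\le C$.

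The union of the squares $3T$ is a product set. Hence one coordinate of $z$, say its ordinate, is at distance at least $\ell_j$ from all intervals of generation $j$. Thus $z$ lies in a horizontal strip or half-plane free of $\K$, of width at least $2\ell_j$. One of its edges contains a side of a square $T_0\in\F_j$ with $T_0\subset\frac52P$, and hence $T_0\subset Q$. After a reflection, this is the top side of $T_0$.

Let $D$ be the interior of the union of $T_0$ and the square of the same size just above it. A Harnack chain of bounded length along the strip shows that $u\ge c$ on the top edge of $D$. Let $w\in\U(D)$ have as boundary values the tent function of height $1$ on that edge, and zero elsewhere. Then $u\ge cw$.

Let $T_1\in\F_{j+2}$ be the second square in the top row of $T_0$, and put $D'=2T_1$. The upper half of $D$ is free of $\K$, so $w\ge c$ at a point of $\frac32T_1$ above $T_1$. Lemma \ref{mass}(a) with $V=D'$ and Harnack's inequality give $\mu_w(D')\ge c$. This proves (\ref{model}).
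\end{Proof}

\begin{Proof}[ of Proposition \ref{key}]
Put $\eta=c_1/20$. Say that $(\Psi,X)$ \emph{works} for type $m$ if all pairs of that type satisfy
$$\bigl|S(\mu_u|_Q)-\Psi\mu_u(Q)\bigr|\le X\bigl(\mu_u(Q)+\eta\mu_u(3Q)\bigr).$$
For $m>n-k$, the choice $(0,k\log4)$ works. Suppose that $(\Psi,X)$ works for type $m+k$, and put $b=s_m-\Psi$. We show that $(\Psi+c_1b,\ C+(1-\eta)X)$ works for type $m$. Downward induction then bounds $X$ by an absolute constant.

We first bound $b$. Apply Lemma \ref{common} to the pair $(Q,G_Q)$ in the isolated set $\K_Q$. There $c_1\sum_T\mu_{w_T}(3T)\le\sum_T\nu_Q(3T)\le9$. Applying the hypothesis to the pairs $(T,w_T)$ gives
$$c_1|b|\le X(c_1+9\eta)=29\eta X .$$

Now take any pair of type $m$. Put $M=\mu_u(Q)$, $M^*=\mu_u(3Q)$ and $\mathcal E=S(\mu_u|_Q)-(\Psi+c_1b)M$. By (\ref{inner}), $\sum_T\mu_u(3T)\le9M+M^*/400$.

If the pair is doubling, put $u_T=u-c_1Mw_T$. By (\ref{mix}),
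$$\mathcal E=\sum_T\bigl(S(\mu_{u_T}|_T)-\Psi\mu_{u_T}(T)\bigr)+O(M).$$
Since $\mu_{u_T}\le\mu_u$, we get
$$|\mathcal E|\le CM+X\bigl((1-c_1)M+10\eta M\bigr)\le CM+(1-\eta)XM .$$
If it is not doubling, then $M\le M^*/200$. We apply (\ref{mix}) and the hypothesis directly to the pairs $(T,u)$, and use the bound for $b$. This gives
$$|\mathcal E|\le CM+X\bigl(M+38\eta M+\eta M^*/400\bigr)\le CM+(1-\eta)X(M+\eta M^*).$$
\end{Proof}

\begin{Corollary}\label{cor}
Every admissible sequence has the following properties.
\begin{enumerate}
\item[(a)] $|H_n(a)-H_m(a)-H_{n-m}(\sigma^ma)|\le C$ for $0\le m\le n$.
\item[(b)] $\Var_\omega\bigl(\log\omega(Q_n(\cdot))\bigr)\le Cn$.
\item[(c)] The lower and upper local dimensions of $\omega$ are almost everywhere constant, and
$$\dim\omega=\liminf_n\frac{H_n}{L_n},\qquad\Dim\omega=\limsup_n\frac{H_n}{L_n}.$$
\end{enumerate}
\end{Corollary}

\begin{Proof}
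(a) Summing Proposition \ref{key} over the pairs $(Q,G)$, $Q\in\F_m$, gives $\Psi_m=H_n-H_m+O(1)$. The isolated pair $(Q,G_Q)$ gives $\Psi_m=H_{n-m}(\sigma^ma)+O(1)$.

(b) For $Q\in\F_m$, put
$$Z(Q)=\frac{S(\omega|_Q)}{\omega(Q)}-(H_n-H_m),\qquad t_Q=\frac{\omega(3Q)}{\omega(Q)} .$$
Split $Q$ into its squares of generation $m+j$. Proposition \ref{key}, (\ref{mix}) and (\ref{inner}) give $|Z(Q)|\le C(1+j+\theta^jt_Q)$. This bound is trivially true if $m+j>n$. Choosing $j$ suitably, we get $|Z(Q)|\le C(1+\log t_Q)$. Since $\sum_Q\omega(Q)t_Q\le9$, the function $Z(Q_m(\cdot))$ has $L^2(\omega)$ norm at most $C$.

The conditional expectation of $\log\omega(Q_n)$ given $\F_m$ is $\log\omega(Q_m)-Z(Q_m)-(H_n-H_m)$. Each square has four children, so $\log(\omega(Q_m)/\omega(Q_{m-1}))$ also has $L^2$ norm at most $C$. Thus the $n$ martingale differences are bounded in $L^2$. Their orthogonality gives (b).

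(c) Chebyshev's inequality and the Borel--Cantelli lemma give $-\log\omega(Q_n(x))=H_n+o(n)$ almost everywhere, along $n=j^2$. By monotonicity this holds along all $n$. The Borel--Cantelli lemma also gives $t_{Q_n(x)}\le n^2$ for large $n$, almost everywhere.

If $\ell_{n+1}\le r<\ell_n$, then $Q_{n+2}(x)\subset B(x,r)\subset3Q_n(x)$. So $-\log\omega(B(x,r))=H_n+o(n)$, while $\log(1/r)$ ranges over $(L_n,L_{n+1}]$. Since $H_{n+1}-H_n$ is bounded and $L_n\ge n\log2$, (c) follows.
\end{Proof}

By (a) and (c), the sequences $a$ and $\sigma^ma$ give the same dimensions. So it suffices to prove Theorem \ref{main} with suprema in place of upper limits. Both dimensions are at most $2$, so we may also assume that $\delta_0=\sup_j|\log(a_j/a_j')|$ is small. Note that $\delta_0\le\sup_j|\tau(a_j)-\tau(a_j')|$. We then have $e_j\asymp e_j'$ for all $j$, and $|L_n-L_n'|\le2\delta_0L_n$. Hence
\begin{equation}\label{red}
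\Theta\le\limsup_n\frac{|H_n-H_n'|}{L_n}+4\delta_0 .
\end{equation}

\subsection{Uniform continuity}

\begin{Proof}[ of Theorem \ref{main}(ii)]
Assume that $\delta_0\le\delta$ and that $\delta$ is small. Put $m_0=0$, and let $m_{i+1}$ be the least $m>m_i$ with $c_0\ell_m/\ell_{m_i}<\delta$. These integers cut $\{1,\dots,n\}$ into at most $1+L_n/\log(c_0/\delta)$ blocks.

Consider a block of length $N$ that starts after $m_i$. Lemma \ref{compare} applies to $\sigma^{m_i}a$ and $\sigma^{m_i}a'$ at generation $N-1$. The last generation adds at most $\log4$. So $|H_N(\sigma^{m_i}a)-H_N(\sigma^{m_i}a')|\le C$. Summing over the blocks with Corollary \ref{cor}(a), we obtain
$$|H_n-H_n'|\le C\Bigl(1+\frac{L_n}{\log(1/\delta)}\Bigr).$$
We conclude by (\ref{red}).
\end{Proof}

\subsection{The Lipschitz and H\"older estimates}

We first treat finitely many parameters. Put $\varepsilon_j=1-2a_j$. For part (i), let $\kappa=0$. For part (iii), define $\kappa$ by $\underline A^{-2\kappa}=\theta^{-1/2}$, and consider only ratios $a_j\ge\underline A$.

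\begin{Lemma}\label{deriv}
Let $a_j=1/4$ for $j>n$. Then $H_n$ is a locally Lipschitz function of $(a_1,\dots,a_n)$, and
$$\sum_{j\le n}\varepsilon_j^{1-\kappa}\Bigl|\frac{\partial H_n}{\partial\log a_j}\Bigr|\le CL_n .$$
\end{Lemma}

\begin{Proof}
{\em The deformation.} For an interval $I$ of generation $j$, define a trapezoidal function $\chi_I$ as follows. It equals $1$ on $I$. On each of the two components $\Gamma$ of $\mathbb R\setminus E$ adjacent to $I$, put $s=\min(|\Gamma|,\ell_j)$. Then $\chi_I$ equals $1$ up to distance $s/3$ from $I$, and decreases linearly to $0$ at distance $2s/3$.

For $Q=I\times J\in\F_j$, let $z_Q$ be the corner that $Q$ shares with $\widehat Q$. Define
$$v_j(z)=\sum_{Q\in\F_j}\chi_I(x)\chi_J(y)(z-z_Q),\qquad z=x+iy .$$
This Lipschitz field equals $z-z_Q$ near $Q$. It is supported in $N_j=\bigcup_{Q\in\F_j}\frac52Q$, and the sets $N_j$ decrease with $j$. For small $t$, the map $\Phi_t=\mathrm{id}+tv_j$ is bi-Lipschitz and is conformal near $\K$. It carries $\K$ onto the set obtained by replacing $a_j$ with $(1+t)a_j$.

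Let $f$ be constant on the squares of $\F_n$, and let $U$ be its bounded harmonic extension. Schiffer's variation gives
\begin{equation}\label{schiffer}
\sum_{Q\in\F_n}f(Q)\frac{\partial\omega(Q)}{\partial\log a_j}=-\frac1{2\pi}\int\nabla G\cdot M_j\nabla U .
\end{equation}
Here $M_j=(\operatorname{div}v_j)\mathrm{Id}-Dv_j-Dv_j^T$ depends linearly on $\bar\partial v_j$ and has norm $2|\bar\partial v_j|$.

To see this, let $U_t$ be the harmonic extension of the same values on $\Phi_t(\K)$. Then $U_t\circ\Phi_t$ solves $\operatorname{div}(A_t\nabla\,\cdot)=0$, where $A_t=\mathrm{Id}+tM_j+O(t^2)$. Moreover $A_t=\mathrm{Id}$ outside a compact subset of $\mathbb C\setminus\K$. The function $W=U_t\circ\Phi_t-U$ vanishes on $\K$, and the energy estimate gives $\|\nabla W\|_2=O(t)$. Green's formula gives
$$W(\infty)=-\frac1{2\pi}\int\nabla G\cdot(A_t-\mathrm{Id})\nabla(U+W),$$
which proves (\ref{schiffer}).

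Green's formula for $U^2$ gives $\int G|\nabla U|^2=\pi\Var_\omega f$. Take real numbers $|t_j|\le\varepsilon_j^{1-\kappa}$, and put $v=\sum_{j\le n}t_jv_j$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
\Bigl|\sum_{j,Q}t_jf(Q)\frac{\partial\omega(Q)}{\partial\log a_j}\Bigr|^2\le C\,\mathcal I\,\Var_\omega f,\qquad\mathcal I=\int|\bar\partial v|^2\frac{|\nabla G|^2}{G}.
\end{equation}
We prove below that $\mathcal I\le CL_n$. Taking indicator functions for $f$ then shows that the positive numbers $\omega(Q)$ are locally Lipschitz in the parameters, and so is $H_n$. Taking $f=\log\omega(Q_n)$ and using Corollary \ref{cor}(b) bounds $|\sum_jt_j\,\partial H_n/\partial\log a_j|$ by $C\sqrt{nL_n}\le CL_n$. This gives the lemma.

\medskip\noindent{\em The bound for $\mathcal I$.} Put $r(z)=\dist(z,\K)$, so that $|\nabla G|^2/G\le4G/r^2$. By symmetry it suffices to treat the part
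$$\beta_j=\sum_{Q\in\F_j}\chi_I'(x)\chi_J(y)(z-z_Q)$$
of $2\bar\partial v_j$. It vanishes unless $x$ lies in a component $\Gamma$ of $\mathbb R\setminus E$ that is unbounded or has generation $p\le j$.

First consider the terms with $|\Gamma|>\ell_j$. There $|\beta_j|\le C$ and $\ell_j/3\le\dist(x,E)\le2\ell_j/3$, so their supports are disjoint for different $j$. By Lemma \ref{mass}(b), they contribute at most
$$C\sum_{j\le n}\sum_{Q\in\F_j}\sup_{\frac52Q}G\le C\sum_{j\le n}\rho_j .$$

Now consider the terms with $|\Gamma|=d_p\le\ell_j$. Then $x$ lies in the middle third of $\Gamma$, and the functions $\chi_I$ of the two adjacent intervals add up to $1$ on $\Gamma$. The corners $z_Q$ of two facing squares are at distance $d_p$ if $j>p$, and $\ell_{p-1}$ if $j=p$. Hence $|\beta_j|\le C$ for $j>p$, and $|\beta_p|\le C/\varepsilon_p$.

For such a point $z$, let $i\ge p$ be the largest index with $d_p\le\ell_i$ and $z\in N_i$. Let $Y_{p,i}$ be the set of points with these values of $p$ and $i$. On $Y_{p,i}$, the sum of the terms $|t_j\beta_j|$ under consideration is at most $C(i-p+1)\varepsilon_p^{-\kappa}$.

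Each $z\in Y_{p,i}$ lies in $\frac52P$ for some $P\in\F_i$ that borders the channel over $\Gamma$. The maximality of $i$ gives $r(z)\ge c\max(d_p,\ell_{i+1})$. Also, $y$ is within $r(z)+\ell_{i+1}$ of an endpoint of an interval of generation $i$. Only boundedly many such endpoints are relevant for a given $P$. Therefore the integral of $r^{-2}$ over the part of $Y_{p,i}$ associated with $P$ is at most
$$C\min(1,d_p/\ell_{i+1})\le C(d_p/\ell_{i+1})^{2\kappa}\le C\varepsilon_p^{2\kappa}\theta^{-(i-p)/2}.$$
The last step is trivial if $\kappa=0$, and otherwise follows from $\ell_{p-1}/\ell_{i+1}\le\underline A^{-(i-p+2)}$.

On $\frac52P$ we have $G\le C\rho_i\omega(3P)$. By Lemma \ref{thin} with $m=p$, the sum of $\omega(3P)$ over these squares $P$ is at most $C\theta^{i-p}$. Altogether,
$$\mathcal I\le C\sum_{j\le n}\rho_j+C\sum_{p\le n}\sum_{i\ge p}(i-p+1)^2\theta^{(i-p)/2}\rho_i\le CL_n .$$
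Here we used (\ref{rho}), and $\rho_i\le C$ for $i\ge n$.
\end{Proof}

\begin{Proof}[ of Theorem \ref{main}(i) and (iii)]
For large $n$, let $m\le n$ be the largest integer with $4^me_n\le L_n$. Then $\rho_m\le4^me_n+L_n\le2L_n$. If $m<n$, we also have $L_n<4^{m+1}e_n$, so $e_m\le8e_n$.

Let $\tilde a=(a_1,\dots,a_m,\frac14,\frac14,\dots)$. By (\ref{flat}) and Lemma \ref{compare},
$$H_n(a)=H_m(\tilde a)+(n-m)\log4+O(\log L_n).$$
Since $e_j'\asymp e_j$, the same formula holds for $a'$, with the same $m$.

We have $d\log s/d\tau(s)=1-2s$. So Lemma \ref{deriv} with $\kappa=0$ bounds the $\ell^1$ norm of the gradient of $H_m$ in the coordinates $\tau(a_j)$. Integrating in these coordinates gives
$$|H_m(\tilde a)-H_m(\tilde a')|\le C(L_m+L_m')\sup_j|\tau(a_j)-\tau(a_j')| .$$
With (\ref{red}), this proves (i).

For (iii), use the coordinates $y_j=\varepsilon_j^\kappa$. They satisfy
$$\Bigl|\frac{d\log a_j}{dy_j}\Bigr|\le\frac{\varepsilon_j^{1-\kappa}}{2\kappa\underline A},\qquad|y_j-y_j'|\le(2|a_j-a_j'|)^\kappa .$$
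The same argument applies, since $\delta_0\le\sup_j|a_j-a_j'|/\underline A$.
\end{Proof}

\section{Consequences and remarks}\label{last}

By Theorem \ref{main}(ii), both dimensions agree for any two admissible sequences with $a_n/a_n'\to1$. We now turn to the optimality of the estimates.

\begin{Proof}[ of Theorem \ref{sharp}]
Fix $\beta\in(0,1]$ and let $\lambda\to\infty$. Consider the sequence
$$a_{2j-1}=\tfrac12-e^{-\beta\lambda},\qquad a_{2j}=e^{-\lambda}.$$
Let $Q\in\F_{2j}$, with side $\ell$. Its sixteen squares $T\in\F_{2j+2}$ form nine clusters: four single squares, four pairs and one group of four. Let $n_T\in\{1,2,4\}$ be the size of the cluster of $T$. Points in different squares of one cluster are at distance $\asymp e^{-\beta\lambda}\ell$. Points in different clusters are at distance $\asymp\ell$. Define $R$ by $R\lambda=\log(\ell/\capa\K_T)$. It does not depend on $j$, and $1+c\le R\le C$ by (\ref{cap}).

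The logarithmic potential of $\omega$ is constant on $\K$. Integrating it against $\nu_T$ gives
\begin{equation}\label{sys}
R\,\omega(T)+\beta\sum_{T'}\omega(T')=c_Q+O\Bigl(\frac{\omega(Q)+b_Q}{\lambda}\Bigr).
\end{equation}
Here $T'$ runs over the other squares of the cluster of $T$, the number $c_Q$ does not depend on $T$, and
$$b_Q=\int_{\K\setminus Q}\frac{\ell\,d\omega(y)}{\dist(y,Q)} .$$
Distinct squares of $\F_{2j}$ are at distance at least $\ell$. At most $9\cdot16^s$ of them lie within $\ell_{2(j-s)}$ of a given point of $\K$. Hence $\sum_Qb_Q\le C\sum_{s\ge1}16^se^{-\lambda(s-1)}\le C$.

The matrix of the system (\ref{sys}) has its eigenvalues in $[c,C]$. Let $\pi$ be the probability vector with $\pi_T$ proportional to $1/(R+(n_T-1)\beta)$. Solving the system gives
$$\sum_Q\sum_T|\omega(T)-\omega(Q)\pi_T|\le C/\lambda .$$
So $H_{2j+2}-H_{2j}=H(\pi)+o(1)$ uniformly in $j$, where $H(\pi)$ is the entropy of $\pi$. By Corollary \ref{cor}(c), $\lambda\dim\omega=H(\pi)+o(1)$.

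We always have $H(\pi)\ge\log16-C\beta$, while $H(\pi)\le\log16-c$ when $\beta=1$. Compare a small fixed $\beta$ with $\beta=1$. The dimensions differ by at least $c/\lambda$, and $\sup_n|\log(a_n/a_n')|\le4e^{-\beta\lambda}$. It remains to choose $\lambda$ with $4e^{-\beta\lambda}=\delta$.
\end{Proof}

Let $\mathcal D(s)$ be the value of $\dim\omega$ for the constant sequence $s$. For this sequence, Lemma \ref{escape} gives $G\le C(s)4^{-\alpha m}$ on $3Q$ for $Q\in\F_m$. Lemma \ref{mass}(b) then gives $\mathcal D(s)>0$. Also $\mathcal D(s)\le\log4/\log(1/s)$, which tends to $0$ with $s$.

\medskip\noindent{\em The dimension is not differentiable.} The function $\mathcal D$ is locally Lipschitz and not constant, so $\mathcal D'(s)$ exists and is nonzero for some $s$. Let $a$ take the values $s+t$ and $s-t$ alternately, on fixed blocks whose lengths grow very fast. By Corollary \ref{cor}(a) and Lemma \ref{compare}, each block contributes the entropy of the corresponding constant sequence, up to a bounded error. Hence
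$$\dim\omega=\min\bigl(\mathcal D(s+t),\mathcal D(s-t)\bigr)=\mathcal D(s)-|t\,\mathcal D'(s)|+o(t).$$
This is not differentiable at $t=0$.

\medskip\noindent{\em A lower bound is needed for the distance $\sup_n|a_n-a_n'|$.} Let $0<\delta<1/2$. Put $a_n=a_n'=1/4$, except that $a_{k^2}=\delta$ and $a'_{k^2}=\delta e^{-k^3}$ for $k\ge1$. Both sequences are admissible, and $\sup_n|a_n-a_n'|<\delta$. The same block argument gives $\dim\omega=\mathcal D(1/4)>0$. But $L_n'/n\to\infty$, so $\dim\omega'=0$.

\end{document}
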